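\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}{\Large The second conjecture of Valent and Dirichlet's integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\noindent\textbf{Abstract.} Bochkov's theorem, which settles Valent's conjecture on the type of polynomial birth--death processes, is obtained by a change of variables in a multiple integral.

\noindent\textbf{Keywords:} indeterminate moment problems, Jacobi matrices, multiple zeta values.

\noindent\textbf{AMS subject classifications:} 44A60, 47B36, 11M32.
\end{quote}

\section{Introduction}

Valent's conjectures \cite{Valent} date from 1998. They concern birth--death processes whose rates are polynomials of degree $q\ge3$,
\[ \lambda_n=(qn+e_1)\cdots(qn+e_q),\qquad \mu_n=(qn+d_1)\cdots(qn+d_q), \]
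where $e_j>0$, $d_j>-q$, $d_1\cdots d_q=0$ and $1<\frac1q\sum_j(e_j-d_j)<q-1$. The last condition makes the associated Stieltjes moment problem indeterminate. The first conjecture predicts that the entries of its Nevanlinna matrix have order $1/q$, and the second that their type is
\begin{equation}\label{valent} \tau=\int_0^1(1-x^q)^{-2/q}\,dx . \end{equation}

Romanov \cite{Rom} confirmed the value of the order. Berg and Szwarc \cite{BS} then gave two-sided bounds for the type, and expressed it through the sums
\[ s(n)=\sum_{1\le x_1\le x_2<x_3\le x_4<\dots\prec x_n}(x_1x_2\cdots x_n)^{-p},\qquad p>1 . \]
The indices are integers and the signs alternate, so that $\prec$ stands for $\le$ when $n$ is even and for $<$ when $n$ is odd.

\begin{theorem}[\cite{BS}, Theorems 1.5 and 1.11]\label{reduction}
Let
\[ T_p=\frac{2p}{e}\limsup_{n\to\infty}\, n\,s(2n)^{\frac1{2pn}} \]
be the type of $\sum_n s(2n)z^n$ with respect to the order $1/(2p)$. Then the Stieltjes problem above has type $T_{q/2}/q$. The Hamburger problem for the Jacobi matrix with zero diagonal and off-diagonal entries $1^p,2^p,3^p,\dots$ has order $1/p$ and type $T_p/2$.
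\end{theorem}

What remained was to find the asymptotics of $s(n)$. Bochkov \cite{Boch} did so, and his result is the subject of this paper. We write $B$ for Euler's beta function.

\begin{theorem}[Bochkov]\label{main}
For every real $p>1$, the numbers $k_n=n\,s(n)^{\frac1{np}}$ satisfy
\[ \lim_{n\to\infty}k_n=\frac ep\,B\left(\frac1{2p},1-\frac1p\right). \]
\end{theorem}

Thus $T_p=\frac pe\lim k_{2n}=B(\frac1{2p},1-\frac1p)$, and Theorem \ref{reduction} gives the type $\frac1qB(\frac1q,1-\frac2q)$, which is the integral \eqref{valent}. This is our only use of Theorem \ref{reduction}.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{Boch}. It starts from a priori bounds for $s(n)$, truncates the sum, and counts the configurations of indices in geometrically growing blocks. This leads to a constrained maximum problem, which is analysed as $n\to\infty$ and then as the blocks are refined. The proof below needs none of these steps. We write $s(n)$ exactly as an integral, and the monotonicity of a single function lets us compare it, from above and from below, with Dirichlet's integral over a simplex. The beta function appears as the size of the simplex.

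The tools are classical. Integral representations of the kind used in Step 1 are standard for multiple zeta values, see Arakawa and Kaneko \cite[Theorem 3]{AK}. The closest one, with the same hyperbolic sine kernel, was given by Kaneko and Tsumura \cite[Section 5]{KT} for sums over indices of alternating parity. The substitution in Steps 2 and 3 is an analogue of Liouville's change of variable in Sturm--Liouville theory. Our contribution is to combine the two to estimate $s(n)$.

\section{Proof of Theorem 2}

\subsection{Preliminaries}
Fix $p>1$ and put
\[ g(u)=\bigl(e^{u/2}-e^{-u/2}\bigr)^{-1/p},\qquad u>0 . \]
This function is positive, continuous and decreasing. The substitution $w=e^{-u}$ gives
\begin{equation}\label{L}
L:=\int_0^\infty g(u)\,du=\int_0^1w^{\frac1{2p}-1}(1-w)^{-\frac1p}\,dw=B\left(\frac1{2p},1-\frac1p\right).
\end{equation}
Let $\Delta(a,b)=\{u\in\mathbb R^n\colon b>u_1>\dots>u_n>a\}$. For $u,v\in\Delta(0,\infty)$ we always set $u_{n+1}=v_{n+1}=0$, and we write
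\[ W(u)=\prod_{j=1}^n g(u_j)\,(u_j-u_{j+1}),\qquad V(v)=\prod_{j=1}^n(v_j-v_{j+1}) . \]

\begin{lemma}[Dirichlet's integral]\label{dir}
For $0<\ell<\infty$,
\[ \frac1{\Gamma(p)^n}\int_{\Delta(0,\ell)}V(v)^{p-1}\,dv=\frac{\ell^{\,pn}}{\Gamma(pn+1)} . \]
\end{lemma}

\begin{proof}
Let $f_r(t)=t^{r-1}/\Gamma(r)$. Euler's beta integral says that $\int_0^tf_p(t-y)f_r(y)\,dy=f_{p+r}(t)$ for $r>0$. Integrating successively in $v_n,\dots,v_2$ therefore leaves $\int_0^\ell f_{pn}(v_1)\,dv_1$, which is the right hand side.
\end{proof}

\subsection{Plan of the proof}
The assertions of Steps 1--3 hold for every $n\ge1$. They are verified under the same numbers in the next subsection.

\medskip\noindent
Step 1 -- the sum as an integral. There is a function $E$ with $e^{-u_1/2}\le E(u)\le1$ such that
\begin{equation}\label{rep}
s(n)=\frac1{\Gamma(p)^n}\int_{\Delta(0,\infty)}E(u)\,W(u)^{p-1}\prod_{j=1}^ng(u_j)\,du_j .
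\end{equation}

\medskip\noindent
Step 2 -- the upper bound. We have
\begin{equation}\label{upper}
s(n)\le\frac{L^{pn}}{\Gamma(pn+1)} .
\end{equation}

\medskip\noindent
Step 3 -- the lower bound. If $0<a<b<\infty$ and $\ell=\int_a^bg(u)\,du$, then
\begin{equation}\label{lower}
s(n)\ge e^{-b/2}\left(\frac{g(b)}{g(a)}\right)^{p-1}\frac{\ell^{\,pn}}{\Gamma(pn+1)} .
\end{equation}

\medskip\noindent
Step 4 -- the limit. By Stirling's formula, $n\,\Gamma(pn+1)^{-1/(pn)}\to e/p$. Taking roots of degree $pn$ in \eqref{upper} and \eqref{lower}, with $a$ and $b$ fixed, we get
\[ \frac ep\,\ell\le\liminf_{n\to\infty}k_n\le\limsup_{n\to\infty}k_n\le\frac ep\,L . \]
Now let $a\to0$ and $b\to\infty$. Then $\ell\to L$, and Theorem \ref{main} follows from \eqref{L}.

\subsection{Details}\mbox{}

\medskip\noindent\textbf{1)}
Put $x_0=0$ and $m_j=x_j-x_{j-1}$. The conditions of summation in $s(n)$ say exactly that $m_j\ge1$ for odd $j$ and $m_j\ge0$ for even $j$. Multiply the identities
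\[ x_j^{-p}=\frac1{\Gamma(p)}\int_0^\infty t_j^{p-1}e^{-x_jt_j}\,dt_j,\qquad j=1,\dots,n, \]
and substitute $t_j=u_j-u_{j+1}$, $u\in\Delta(0,\infty)$. The Jacobian is $1$ and $\sum x_jt_j=\sum m_ju_j$, so
\[ (x_1\cdots x_n)^{-p}=\frac1{\Gamma(p)^n}\int_{\Delta(0,\infty)}\prod_{j=1}^n(u_j-u_{j+1})^{p-1}e^{-m_ju_j}\,du_j . \]
All terms are positive, so we may sum over each $m_j$ under the integral sign. The series are geometric:
\[ \sum_{m\ge1}e^{-mu}=e^{-u/2}g(u)^p,\qquad\sum_{m\ge0}e^{-mu}=e^{u/2}g(u)^p . \]
This gives \eqref{rep} with
\[ E(u)=\exp\Bigl(\frac12\sum_{j=1}^n(-1)^ju_j\Bigr)=\exp\Bigl(-\frac12\sum_{j\text{ odd}}t_j\Bigr). \]
The $t_j$ are positive and add up to $u_1$, whence $e^{-u_1/2}\le E(u)\le1$.

\medskip\noindent\textbf{2)}
The substitution $v_j=\int_0^{u_j}g$, $1\le j\le n$, maps $\Delta(0,\infty)$ bijectively onto $\Delta(0,L)$, with $dv_j=g(u_j)\,du_j$. Since $g$ decreases,
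\[ v_j-v_{j+1}=\int_{u_{j+1}}^{u_j}g\ \ge\ g(u_j)(u_j-u_{j+1}),\qquad 1\le j\le n . \]
Hence $W\le V$, and $EW^{p-1}\le V^{p-1}$. Now \eqref{rep} and Lemma \ref{dir} give \eqref{upper}.

\medskip\noindent\textbf{3)}
Keep only the part of the integral \eqref{rep} over $\Delta(a,b)$. The substitution $v_j=\int_a^{u_j}g$, $1\le j\le n$, maps this set bijectively onto $\Delta(0,\ell)$, again with $dv_j=g(u_j)\,du_j$. This time we bound $g$ by its value at the left end of each interval:
\[ v_j-v_{j+1}\le g(u_{j+1})(u_j-u_{j+1})\quad(j<n),\qquad v_n\le g(a)\,u_n . \]
The product of the right hand sides is $W(u)$ with the single factor $g(u_1)$ replaced by $g(a)$. Therefore
\[ V(v)\le\frac{g(a)}{g(u_1)}\,W(u)\le\frac{g(a)}{g(b)}\,W(u) . \]
Also $E\ge e^{-b/2}$ on $\Delta(a,b)$. So $EW^{p-1}\ge e^{-b/2}\bigl(g(b)/g(a)\bigr)^{p-1}V^{p-1}$ there, and Lemma \ref{dir} gives \eqref{lower}. This completes the proof of Theorem \ref{main}. \qed

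\section*{Overview}
Two of the steps yield more than Theorem \ref{main} requires. The remarks below carry the numbers of those steps.

\medskip\noindent\textbf{1)}
The signs need not alternate. Let $0<\theta\le1$, and choose the signs in the chain $x_0,x_1,\dots,x_n$ so that, for each $j$, exactly $\lceil\theta j\rceil$ of the first $j$ are strict. The case treated above is $\theta=1/2$. The same computation gives \eqref{rep} with
\[ g(u)^p=\frac{e^{-\theta u}}{1-e^{-u}},\qquad E(u)=\exp\Bigl(-\sum_{j=1}^n(\lceil\theta j\rceil-\theta j)\,t_j\Bigr)\in[e^{-u_1},1] . \]
Steps 2--4 apply with $e^{-b}$ in place of $e^{-b/2}$, and the limit becomes $\frac epB(\frac\theta p,1-\frac1p)$. As a check, take $\theta=1$ and $p=2$. Then \eqref{upper} gives the bound $\pi^{2n}/(2n)!$, while Euler's product for the sine gives the exact value $\pi^{2n}/(2n+1)!$.

\medskip\noindent\textbf{3)}
Returning to the original sum, we may let $a$ and $b$ in \eqref{lower} depend on $n$. For $n\ge2$ take $a=n^{-p/(p-1)}$ and $b=2p\ln n$. We have $e^{-u/(2p)}\le g(u)\le u^{-1/p}$ for all $u>0$, and $g(u)\sim e^{-u/(2p)}$ as $u\to\infty$. It follows that $e^{-b/2}(g(b)/g(a))^{p-1}\ge n^{-2p}$ and $\ell=L-O(1/n)$. Hence there is a constant $c>0$, depending only on $p$, such that
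\[ c\,n^{-2p}\,\frac{L^{pn}}{\Gamma(pn+1)}\le s(n)\le\frac{L^{pn}}{\Gamma(pn+1)} . \]
In particular, $k_n=eL/p+O(n^{-1}\ln n)$.

\end{document}
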